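# A short proof of Panchenko's central limit theorem for weighted averages of spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Panchenko's central limit theorem for $\sum_i t_i\sigma_i$ in the high-temperature Sherrington–Kirkpatrick model. It uses a one-site cavity interpolation, differentiated once, and one scalar linear equation. It also identifies the variance and improves the error from $\max_i|t_i|$ to $\sum_i|t_i|^3$.

## 1. Introduction

Let $g_{ij}=g_{ji}$, $1\le i<j\le N$, be independent standard Gaussians. The Gibbs measure on $\{-1,1\}^N$ has weights proportional to
$$
\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Big).
$$
We write $\langle\cdot\rangle$ for the average over independent samples (replicas) $\sigma^1,\sigma^2,\dots$ from this measure. Put $\nu(f)=\mathbb E\langle f\rangle$ and $\|f\|_p=\nu(|f|^p)^{1/p}$. Given real weights with $\sum_i t_i^2=1$, let
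$$
X_l=\sum_i t_i\sigma_i^l,\qquad S_j=X_{2j-1}-X_{2j},\qquad \tau=\frac1{\sqrt N}\sum_i t_i,\qquad \rho=\sum_i|t_i|^3 .
$$
By Cauchy–Schwarz, $|\tau|\le1$ and $1\le\rho\sum_i|t_i|\le\rho\sqrt N$. Hence
$$
N^{-1/2}\le\rho\le\max_i|t_i|.
$$

Let $z$ be a standard Gaussian independent of $(g_{ij})$, and let $a(k)=\mathbb Ez^k$. By the intermediate value theorem we can fix $q\in[0,1]$ such that $T=\tanh(h+\beta\sqrt q\,z)$ satisfies $\mathbb ET^2=q$. Set
$$
A=\mathbb E(1-T^2)^2,\qquad B=\mathbb E\,T^2(1-T^2),\qquad b=\mathbb E\,T(1-T^2),
$$
$$
v=1-q-\frac{2\beta^2b^2\tau^2}{1-\beta^2(A-2B)} .
$$
Since $b^2\le(1-q)B$, we have $0<v\le1$ whenever $\beta^2A<1$.

**Theorem.** *Let $0<\beta\le1/6$, $h\in\mathbb R$ and $N\ge1$. For integers $k_1,\dots,k_n\ge0$ with sum $k$,*
$$
\Big|\,\mathbb E\Big\langle\prod_{j=1}^nS_j^{k_j}\Big\rangle-\prod_{j=1}^na(k_j)\;\mathbb E\big[\langle S_1^2\rangle^{k/2}\big]\Big|\le C\rho\le C\max_i|t_i|,
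$$
*where $C$ depends only on $n$ and $k$. The same bound holds with $(2v)^{k/2}$ in place of $\mathbb E[\langle S_1^2\rangle^{k/2}]$.*

### Previous results

Panchenko [4, Theorem 1] proved the first assertion with error $O(\max_i|t_i|)$, for $\beta$ below an unspecified absolute constant. This answered Research Problem 2.4.11 of Talagrand [5]. His proof imports the exponential overlap bound and the analysis of overlap fluctuations from [5, §§2.4–2.7]. It then develops a two-site cavity method, expands both quantities in the theorem to fourth order, and matches the terms. I know of no other proof for general weights.

Two later results concern equal weights $t_i=N^{-1/2}$.

- Chatterjee and Crawford [1, Theorem 1.6] prove approximate Gaussian integration by parts (Stein) identities for the energies and magnetizations of $n$ replicas. They take an overlap moment bound as input and invert a matrix of order $\binom{n+2}2$.
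- Fang, Xie and Zhao [2] prove a quenched central limit theorem for the magnetization at small $\beta$, allowing site-dependent fields. They use a martingale embedding, a Poincaré inequality for the Gibbs measure, and estimates of two- and three-point functions.

### What is new

The main contribution is the proof. Panchenko points out that unequal weights destroy the symmetry between sites, which normally lets one solve the cavity equations. We recover this step from a single formula, (7) below, whose main terms depend on the site $i$ only through $t_i$. Summing it against $t_i$ gives a Stein identity containing one unknown number. Summing it against $N^{-1/2}$ determines that number.

No two-site cavity, higher derivatives along the interpolation, overlap fluctuation theory or matrix inversion is needed. The rate $\rho$, the explicit range of $\beta$, and the variance formula for general weights come with no extra work.

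The interpolation in Lemma 1 and the absorption argument in Lemma 2 are Talagrand's [5]; the latter was adapted to $S_1$ in [4]. The idea of combining cavity equations with a Stein identity is from [1]. Everything needed for the theorem, including overlap concentration, is proved below from Gaussian integration by parts and elementary inequalities.

## 2. The cavity interpolation

Write
$$
Q_{lr}=\frac1{\sqrt N}\sum_j(\sigma_j^l\sigma_j^r-q).
$$
Fix a site $i$ and put $\varepsilon_l=\sigma_i^l$. For $s\in[0,1]$, replace the interaction terms containing $\sigma_i$ by
$$
W_s(\sigma)=\beta\sigma_i\Big(\sqrt{s/N}\sum_{j\ne i}g_{ij}\sigma_j+\sqrt{(1-s)q}\;z\Big).
$$
Let $\nu_s=\mathbb E\langle\cdot\rangle_s$ be the resulting average. Then $\nu_1=\nu$ for every choice of $i$.

At $s=0$ the spin $\sigma_i$ is decoupled from the others. Its mean is $T$, and the law of the other spins does not involve $z$. So if $\phi$ depends only on the $\varepsilon_l$, and $f$ does not involve site $i$, then
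$$
\nu_0(\phi f)=\mu(\phi)\,\nu_0(f).\tag{1}
$$
Here $\mu$ is the law under which, given $T$, the $\varepsilon_l$ are independent signs of mean $T$.

**Lemma 1.** *For a nonrandom function $f$ of $m\ge2$ replicas and $0<s<1$,*
$$
\frac{d}{ds}\nu_s(f)=\frac{\beta^2}{\sqrt N}\sum_{l<r\le m+2}c_{lr}\,\nu_s(f\varepsilon_l\varepsilon_rQ_{lr}).\tag{2}
$$
*Here $c_{lr}=1$ for $r\le m$, $c_{l,m+1}=-m$, $c_{m+1,m+2}=m(m+1)/2$, and the other coefficients vanish. Consequently, with $K_m=e^{4m^2\beta^2}$, for $s\in[0,1]$ and $p>1$,*
$$
\nu_s(|f|)\le K_m\,\nu(|f|),\tag{3}
$$
$$
|\nu_s(f)-\nu_0(f)|\le\frac{2m^2\beta^2K_m}{\sqrt N}\,\|f\|_{p/(p-1)}\|Q_{12}\|_p .\tag{4}
$$

*Proof.* The $s$-derivative of the covariance $\mathbb E\,W_s(\sigma^l)W_s(\sigma^r)$ is
$$
\Delta_{lr}=\beta^2\big(N^{-1/2}\varepsilon_l\varepsilon_rQ_{lr}-N^{-1}\big).
$$
Differentiating $\langle f\rangle_s$ with respect to $W_s$ in a direction $u$ inserts the factor $\sum_{l\le m+1}w_lu(\sigma^l)$, where $w=(1,\dots,1,-m)$. The Hessian is obtained by also inserting $\sum_{r\le m+2}w'_ru(\sigma^r)$, where $w'=(1,\dots,1,-m-1)$. Gaussian integration by parts therefore gives
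$$
\frac d{ds}\nu_s(f)=\frac12\sum_{l\le m+1}\ \sum_{r\le m+2}w_lw'_r\,\nu_s(f\Delta_{lr}).
$$
The constant $-\beta^2/N$ drops out because $\sum_lw_l=0$. The diagonal drops out because $Q_{ll}$ is constant and $\sum_{l\le m+1}w_lw_l'=0$. Replicas $m+1$ and $m+2$ are interchangeable, so collecting terms gives (2).

Since $\sum|c_{lr}|=2m^2$ and $|Q_{lr}|\le2\sqrt N$, we have $|\frac d{ds}\nu_s(|f|)|\le4m^2\beta^2\nu_s(|f|)$. This gives (3). For (4), apply Hölder's inequality under $\nu_s$ to each term of (2), apply (3) to both factors, and integrate. ∎

From now on $\beta\le1/6$.

**Lemma 2.** *For every even $p\ge2$, the norms $\|Q_{12}\|_p$ and $\|X_1-X_2\|_p$ are bounded by a constant depending only on $p$.*

*Proof.* Both variables have the form $U=\sum_iu_i\phi_i$ with $\sum_iu_i^2=1$, where $\phi_i=\sigma_i^1\sigma_i^2-q$ or $\phi_i=\sigma_i^1-\sigma_i^2$. In both cases $|\phi_i|\le2$ and $\mu(\phi_i)=0$.

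Use the interpolation at site $i$. By (1), $\nu_0(\phi_i(U-u_i\phi_i)^{p-1})=0$. The mean value theorem and (3), with $K_2\le e^{4/9}<1.6$, then give
$$
|\nu_0(\phi_iU^{p-1})|\le4p|u_i|\,\nu_0\big((|U|+2)^{p-2}\big)\le8p|u_i|\,(\|U\|_p+2)^{p-2}.
$$
Since $16\beta^2K_2<3/4$, (4) gives
$$
|\nu(\phi_iU^{p-1})-\nu_0(\phi_iU^{p-1})|\le\tfrac34N^{-1/2}\|U\|_p^{p-1}\|Q_{12}\|_p .
$$
Now $\nu(U^p)=\sum_iu_i\nu(\phi_iU^{p-1})$ and $\sum_i|u_i|\le\sqrt N$, so
$$
\|U\|_p^p\le8p\,(\|U\|_p+2)^{p-2}+\tfrac34\|U\|_p^{p-1}\|Q_{12}\|_p .
$$
For $U=Q_{12}$, absorbing the last term into the left side bounds $\|Q_{12}\|_p$. For $U=X_1-X_2$, the right side is then a polynomial of degree at most $p-1$ in $\|U\|_p$ with bounded coefficients. This bounds $\|U\|_p$. ∎

Put $\delta_i=|t_i|+N^{-1/2}$. Constants in $O(\cdot)$ may depend on the fixed polynomials and functions under discussion, but not on $N$, $(t_j)$, $i$, $s$, $\beta$ or $h$.

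**Lemma 3.** *Let $G$ be a fixed polynomial in the variables $X_l-X_r$ and $Q_{lr}$, $l\ne r$. Let $\phi$ be a fixed function of finitely many $\varepsilon_l$. Then*
$$
\nu_s(\phi G)=\mu(\phi)\,\nu(G)+O(\delta_i).
$$

*Proof.* Define $G^-$ by deleting the $i$-th summand from every $X_l$ and $Q_{lr}$. Each variable changes by at most $2\delta_i\le4$. Hence Lemma 2 gives $\|G\|_2=O(1)$ and $\|G-G^-\|_1=O(\delta_i)$. By (4) with $p=2$, followed by (3) and (1),
$$
\nu_s(\phi G)=\nu_0(\phi G^-)+O(\delta_i)=\mu(\phi)\,\nu_0(G^-)+O(\delta_i).
$$
The case $s=1$, $\phi=1$ shows that $\nu_0(G^-)=\nu(G)+O(\delta_i)$. ∎

## 3. The Stein identity

**Proposition.** *Let $F$ be a fixed polynomial in the differences $X_l-X_r$, and let $\partial_l$ denote the formal derivative in $X_l$. Then*
$$
\nu\big((X_1-X_2)F\big)=v\,\nu(\partial_1F-\partial_2F)+O(\rho).\tag{5}
$$

*Proof.* Choose $m\ge3$ so that $F$ involves only replicas $1,\dots,m-1$. As before, let $w_r=1$ for $r\le m$ and $w_{m+1}=-m$. Define
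$$
D=\nu(\partial_1F-\partial_2F),\qquad x_r=\nu\big((Q_{1r}-Q_{2r})F\big)\quad(r\ge3),\qquad y=\sum_{r=3}^{m+1}w_rx_r .
$$

Put $\bar\varepsilon=\varepsilon_1-\varepsilon_2$. For a function $\chi$ of $\varepsilon_3,\varepsilon_4,\dots$, write $[\chi]=\mu((1-\varepsilon_1\varepsilon_2)\chi)$. The symmetry between $\varepsilon_1$ and $\varepsilon_2$ gives
$$
\mu(\bar\varepsilon\chi)=\mu(\bar\varepsilon\varepsilon_1\varepsilon_2\chi)=0,\qquad
\mu(\bar\varepsilon\varepsilon_1\chi)=-\mu(\bar\varepsilon\varepsilon_2\chi)=[\chi].\tag{6}
$$
Conditioning on $T$ gives, for $l,r\ge3$,
$$
[1]=1-q,\qquad[\varepsilon_r]=b,\qquad[\varepsilon_l\varepsilon_r]=B+A\,\mathbf 1_{\{l=r\}} .
$$

**Step 1: one site.** Fix $i$ and $\psi\in\{1,\varepsilon_3,\dots,\varepsilon_m\}$. We compute the value of $\nu_s(\bar\varepsilon\psi F)$ at $s=0$ and its derivative in $s$.

By Taylor's formula, $F=F^-+t_i\sum_l\varepsilon_l\partial_lF+R$, where $\nu_0(|R|)=O(t_i^2)$ by Lemma 2 and (3). Also $\nu_0(\bar\varepsilon\psi F^-)=0$ by (1) and (6). Each $\partial_lF$ is again a polynomial in the differences, so Lemma 3 and (6) give
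$$
\nu_0(\bar\varepsilon\psi F)=t_i\sum_l\mu(\bar\varepsilon\psi\varepsilon_l)\,\nu(\partial_lF)+O(\delta_i^2)=t_i[\psi]D+O(\delta_i^2).
$$

Applying Lemma 3 to each term of (2) gives
$$
\frac d{ds}\nu_s(\bar\varepsilon\psi F)=\frac{\beta^2}{\sqrt N}\sum_{l<r\le m+2}c_{lr}\,\mu(\bar\varepsilon\psi\varepsilon_l\varepsilon_r)\,\nu(Q_{lr}F)+O(\delta_i^2).
$$
By (6), only pairs with $l\in\{1,2\}$ and $r\ge3$ contribute. For these, $c_{lr}=w_r$ if $r\le m+1$, and $c_{l,m+2}=0$. Integrating over $s\in[0,1]$ yields
$$
\nu(\bar\varepsilon\psi F)=t_i[\psi]D+\frac{\beta^2}{\sqrt N}\sum_{r=3}^{m+1}w_r[\psi\varepsilon_r]\,x_r+O(\delta_i^2).\tag{7}
$$

**Step 2: two sums over the sites.** The numbers $D$, $x_r$ and $[\,\cdot\,]$ do not depend on $i$. We sum (7) against $t_i$ and against $N^{-1/2}$. In either case the total error is $O(\rho)$, because
$$
\sum_i\delta_i^3\le4(\rho+N^{-1/2})\le8\rho .
$$

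Taking $\psi=1$ and summing against $t_i$ gives
$$
\nu\big((X_1-X_2)F\big)=(1-q)D+\beta^2\tau b\,y+O(\rho).\tag{8}
$$

Next, note that $Q_{1l}-Q_{2l}=N^{-1/2}\sum_i(\sigma_i^1-\sigma_i^2)\sigma_i^l$. Taking $\psi=\varepsilon_l$ with $3\le l\le m$ and summing against $N^{-1/2}$ therefore gives
$$
x_l=\tau bD+\beta^2(Ax_l+By)+O(\rho).
$$
This also holds for $l=m+1$: since $F$ involves neither replica $m$ nor replica $m+1$, we have $x_{m+1}=x_m$. Multiply by $w_l$ and sum over $3\le l\le m+1$. These weights add up to $-2$, so
$$
y=-2\tau bD+\beta^2(A-2B)\,y+O(\rho).
$$
Since $1-\beta^2(A-2B)\ge35/36$, we can solve for $y$. Substituting in (8) gives (5). ∎

## 4. Proof of the theorem

Let $M(k_1,\dots,k_n)=\nu(\prod_jS_j^{k_j})$, which is symmetric in its arguments. If some $k_j$ is odd, exchanging replicas $2j-1$ and $2j$ shows that $M=0$. Also $a(k_j)=0$, so both assertions hold.

Suppose all $k_j$ are even. If $k_1\ge2$, apply (5) to $F=S_1^{k_1-1}\prod_{j\ge2}S_j^{k_j}$. This gives
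$$
M(k_1,k_2,\dots,k_n)=2v\,(k_1-1)\,M(k_1-2,k_2,\dots,k_n)+O(\rho).
$$
Iterating in each argument, and using $a(l)=(l-1)a(l-2)$ and $0<v\le1$, we get
$$
M(k_1,\dots,k_n)=(2v)^{k/2}\prod_ja(k_j)+O(\rho).
$$
This is the second assertion. As a special case,
$$
\mathbb E\big[\langle S_1^2\rangle^{k/2}\big]=\nu(S_1^2\cdots S_{k/2}^2)=(2v)^{k/2}+O(\rho).
$$
The last two displays give the first assertion. ∎

## 5. Two by-products

Neither result in this section is used above. The first removes the symmetrization.

**Corollary 1.** *For $\beta\le1/6$, the quenched central moments $V_k=\langle(X_1-\langle X_1\rangle)^k\rangle$ satisfy*
$$
\mathbb E\big(V_k-a(k)v^{k/2}\big)^2\le C_k\,\rho .
$$

*Proof.* We have $V_0=1$, $V_1=0$ and $V_k=\langle\prod_{l=2}^{k+1}(X_1-X_l)\rangle$. For $k\ge2$, apply (5) to $F=G\prod_{l=3}^{k+1}(X_1-X_l)$, where $G$ is the product representing $V_j$ on a disjoint set of replicas. This gives
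$$
\mathbb EV_kV_j=(k-1)v\,\mathbb EV_{k-2}V_j+O(\rho).
$$
Hence $\mathbb EV_kV_j=a(k)a(j)v^{(k+j)/2}+O(\rho)$. Expanding the square finishes the proof. ∎

The second result drops the restriction $\beta\le1/6$. For bounded test functions, only the second moment of the overlap is needed.

**Corollary 2.** *Fix any $\beta,h$ with $\beta^2A<1$ and $\sup_N\|Q_{12}\|_2<\infty$. Then, for every real $\lambda$,*
$$
\mathbb E\big|\langle e^{\mathrm i\lambda S_1}\rangle-e^{-v\lambda^2}\big|^2\le C(\beta,h,\lambda)\,\rho .
$$

*Proof.* Take $F=e^{\mathrm i(\lambda S_1+\lambda'S_2)}$ in Section 3, now allowing constants to depend on $\beta$ and $h$. Lemma 1 holds for every $\beta$, and the Taylor remainder $R$ is $O(t_i^2)$ pointwise.

Lemma 3 is needed only for $G=\partial_lF$ and $G=Q_{lr}F$. Its proof requires $\|Q_{12}\|_2+\|G\|_2=O(1)$ and $\|G-G^-\|_1=O(\delta_i)$. These follow from the hypothesis, since $F$ and its derivatives are bounded. Finally, $1-\beta^2(A-2B)\ge1-\beta^2A>0$. So (5) holds, locally uniformly in $(\lambda,\lambda')$.

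For $\Phi(\lambda,\lambda')=\nu(F)$, this says $\partial_\lambda\Phi=-2v\lambda\Phi+O(\rho)$, and likewise in $\lambda'$. Integrating from $\Phi(0,0)=1$ gives $\Phi=e^{-v(\lambda^2+\lambda'^2)}+O(\rho)$. Expanding the square finishes the proof. ∎

Kusuoka and Nakajima [3, Theorem 1.1] prove that $\sup_N\|Q_{12}\|_2<\infty$ whenever $h>0$ and $\beta^2A<1$. With their result, Corollary 2 holds throughout the strict de Almeida–Thouless region.

## References

[1] S. Chatterjee and N. Crawford, *Central limit theorems for the energy density in the Sherrington–Kirkpatrick model*, J. Stat. Phys. 137 (2009); arXiv:0810.3279.

[2] X. Fang, Y. Xie and Y.-K. Zhao, *Central limit theorem for high temperature spin models via martingale embedding*, arXiv:2511.06196.

[3] S. Kusuoka and S. Nakajima, *A quantitative replica-symmetric bound for Sherrington–Kirkpatrick model in the entire de Almeida–Thouless region*, arXiv:2608.23413.

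[4] D. Panchenko, *A central limit theorem for weighted averages of spins in the high temperature region of the Sherrington–Kirkpatrick model*, Electron. J. Probab. 10 (2005), 499–524; arXiv:math/0405358.

[5] M. Talagrand, *Spin Glasses: A Challenge for Mathematicians*, Springer, 2003.
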